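\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\C}{\ensuremath{\mathbf C}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Positive links and directed Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Stoimenow conjectured that the Conway polynomial of a positive link has strictly log-concave coefficients, and proved this for positive alternating links. A positive diagram is a Murasugi sum of alternating ones. We show that its Conway polynomial has no zeros in a sector whose opening is controlled by the directed Laplacians of the summands, no matter how many summands there are. The conjecture follows for sums of two positive alternating diagrams along a hexagon, for closed positive braids on any number of strands with at most three syllables per generator, and for every positive diagram after an explicit amount of twisting. A separate estimate proves it for all closed positive $3$-braids.

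We do not settle the conjecture in general. A family of examples shows that our sector is optimal in infinitely many cases, and that the general case cannot follow from a zero-free sector alone.
\end{abstract}

\maketitle

\section{Introduction}

This paper relates the coefficients of the Conway polynomial of a positive link to certain Eulerian digraphs that can be read off from its diagram. If $L$ has $\mu$ components, then its Conway polynomial has the form
\[\nabla_L(z)=z^{\mu-1}\sum_{i=0}^m c_iz^{2i}.\]
When $L$ has a connected diagram with only positive crossings, $c_0,\ldots,c_m$ are all positive by a result of Cromwell \cite[Corollary 2.1]{cromwell}. In 2005, Stoimenow \cite[Conjecture 1]{stoimenow} proposed the following.

\begin{conjecture*}
If $L$ has a connected positive diagram, then $c_i^2>c_{i-1}c_{i+1}$ for all $0<i<m$.
\end{conjecture*}

This is the companion, for positive links, of the log-concave form of Fox's trapezoidal conjecture for alternating links. Stoimenow checked it for positive knots of up to $16$ crossings and proved it for positive alternating (that is, special alternating) links. A shorter proof of that case was recently given by Cimasoni, Ferretti, Harper, Kohli and Tahar \cite{cfhkt}, who record the general case as open. What makes special alternating links accessible is that their symmetrized Seifert forms are definite, so that $\sum c_iu^i$ has only real zeros. This fails for other positive links, including some for which we will prove the Conjecture.

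On the alternating side, the special case is due to Hafner, M\'esz\'aros and Vidinas \cite{hmv}. Azarpendar, Juh\'asz and K\'alm\'an \cite{ajk} then obtained Fox's conjecture for Murasugi sums of special alternating diagrams along polygons with at most four sides. We, too, will pass from special alternating diagrams to their Murasugi sums, though by other means.

To state our result, let $D\subset S^2$ be a connected positive diagram. Its Seifert circles cut $S^2$ into pieces, and we call those that contain crossings the \emph{domains} of $D$. They carry the special alternating summands of $D$. The domains fall into two classes, \emph{odd} and \emph{even}, so that adjacent domains lie in different classes. The regions and the crossings of a domain $X$ are the vertices and the edges of an Eulerian digraph $\Gamma_X$. A region of $X$ is a \emph{contact region} if it touches a crossing of another domain. In Definition \ref{def:width} we assign to $X$ an integer, at least $2$, called its \emph{width}. For the moment it is enough to know that the width is at most $k$, where $k\ge2$, in each of two situations: if $X$ has at most $k$ contact regions, or if each Seifert circle meets at most $k$ crossings of $X$. Our main result is as follows.

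\begin{theorem}\label{thm:main}
Let $k,l\ge2$ be integers with $\frac1k+\frac1l\le\frac23$. Suppose that $L$ has a connected positive diagram whose odd domains have width at most $k$ and whose even domains have width at most $l$. Then $\nabla_L(z)\ne0$ for all $z\neq0$ with
\[|\Arg z|\le\frac\pi2\left(\frac1k+\frac1l\right).\]
If $(k,l)=(3,3)$ or $(6,2)$, then the Conjecture holds for $L$.
\end{theorem}

No bound is assumed on the number of domains, on the number of Seifert circles, or on the genus. Some cases in which the hypothesis is easy to see are listed below. A \emph{syllable} of a positive braid word is a maximal power $\sigma_i^a$ occurring in it. We always assume that every generator occurs, for otherwise the closure is split.

\begin{corollary}\label{cor:classes}
The Conjecture holds for a link with a connected positive diagram $D$ in each of the following cases.
\begin{enumerate}[(i)]
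\item\label{it:hexagon} $D$ is a diagrammatic Murasugi sum of two special alternating diagrams along a polygon with at most six sides.
\item\label{it:braid} $D$ is the closure of a braid word, on any number of strands, in which each generator occurs in at most three syllables.
\item\label{it:three} No Seifert circle of $D$ has more than three crossings on either of its sides.
\end{enumerate}
\end{corollary}

The summands in (\ref{it:hexagon}) and the exponents in (\ref{it:braid}) are arbitrary. Our proof also applies to any positive diagram once it has been twisted enough. By \emph{twisting} a crossing we mean replacing it with an odd number of positive crossings between two antiparallel strands. In the Seifert graph, this turns an edge into a path.

\begin{corollary}\label{cor:twist}
Let $D$ be a connected positive diagram in which no Seifert circle has more than $k\ge2$ crossings on either side. If each crossing of $D$ is twisted into at least $\sqrt3\cot(\pi/k)$ crossings, then the Conjecture holds for the resulting link.
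\end{corollary}

Closed positive $3$-braids can have domains of any width, but for them a direct estimate is available.

\begin{theorem}\label{thm:braid}
If $L$ is the closure of a positive $3$-braid, then every zero $z$ of $\nabla_L$ off the imaginary axis satisfies $|z^2+4|<3$. In particular, the Conjecture holds for $L$.
\end{theorem}

Theorem \ref{thm:main} is proved by treating a zero of $\nabla_L$ as a resonance of a network. Each domain contributes a complex `energy,' and the way the domains are coupled forces the product of the odd and the even total to be a negative real number. Suitably normalized, the energy of a domain is a holomorphic function of the Alexander variable $t$ that maps the unit disk to a half-plane. The Schwarz--Pick lemma therefore bounds its argument in terms of its value at $t=0$, where only the Laplacian of $\Gamma_X$ is left.

Several ingredients have a history. The Seifert matrix that we use goes back to Murasugi \cite{murasugi}, and we take it in the form given in \cite{cfhkt}. Energy arguments of this kind are standard for passive electrical networks, and Lyubich and Murasugi \cite{lm} used the related Lyapunov theorem to locate the zeros for two-bridge knots. The angle $\frac\pi2-\frac\pi k$ in Proposition \ref{pro:width} is the one that Dmitriev and Dynkin \cite{dd} found for the eigenvalues of Markov chains with $k$ states. Finally, Dunfield and Tiozzo \cite{dt} studied the zeros for positive $3$-braids through the Burau representation and exhibited zero-free regions. The first half of Theorem \ref{thm:braid} is a statement of the same kind, for which we give a short independent proof.

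The Conjecture remains open for general positive links, and there is a definite reason why our method stops short of it. We obtain log-concavity from the absence of zeros with $|\Arg z|\le\pi/3$. Proposition \ref{pro:sharp} shows that the sector in Theorem \ref{thm:main} cannot be enlarged when $l=2$, so that such zeros do occur as soon as $(k,l)=(7,2)$.

Section \ref{sec:seifert} recalls the Seifert form of a positive diagram, and section \ref{sec:angle} contains the estimates for a single Eulerian digraph. The results above are proved in section \ref{sec:main}. In section \ref{sec:ex} we work out a two-parameter family of examples.

\section{Seifert forms of positive diagrams}\label{sec:seifert}

A digraph is \emph{Eulerian} if it is connected and the in-degree equals the out-degree at each vertex. Loops and multiple edges are allowed. Its \emph{Laplacian} $\Lambda$ acts on complex functions on the vertices by
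\[(\Lambda f)(u)=\sum_{u\to v}\bigl(f(u)-f(v)\bigr),\]
where the sum runs over the edges leaving $u$. All row and column sums of $\Lambda$ vanish. We write $\Lambda=S+A$ with $S$ symmetric and $A$ skew-symmetric. Then $f^*Af$ is purely imaginary, while
\begin{equation}\label{eq:dirichlet}
f^*Sf=\frac12\sum_{\text{edges }u\to v}|f(u)-f(v)|^2
\end{equation}
is positive unless $f$ is constant.

Let $D\subset S^2$ be a connected positive diagram of $L$ with at least one crossing. We smooth all crossings and record each by a short arc, its \emph{rung}, which joins two Seifert circles. A \emph{domain} is a component of the complement of the circles that contains a rung. Because $D$ is connected, every other component is a disk. Two domains are \emph{adjacent} if they lie on the two sides of a circle. The adjacency graph is a tree, and its two color classes are the odd and the even domains.

The rungs cut a domain $X$ into \emph{regions}, which we identify with regions of $D$. A \emph{contact region} is one whose boundary contains an endpoint of a rung of another domain. The digraph $\Gamma_X$ has the regions of $X$ as vertices. It has one edge across each rung of $X$, pointing in the common direction of the two strands there. Traveling along a boundary circle of $X$, we trace out a closed directed walk in $\Gamma_X$. Each rung has exactly one endpoint on a circle that has $X$ on its left, so the walks of these circles partition the edges. Hence $\Gamma_X$ is Eulerian. Let $\Lambda_X$ be its Laplacian.

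Let $F$ be the surface produced by Seifert's algorithm. Each region $u$ of a domain is encircled by a counterclockwise cycle $\gamma_u$ on $F$. These cycles generate $H_1(F)$, and the only relations are that they sum to zero over each domain. Let $V$ be the matrix of the Seifert pairing on these generators. It consists of blocks $V_{XY}$, each with vanishing row and column sums. For a matrix of this shape, we call the result of deleting the row and the column of one region in each domain its \emph{reduction}. Thus the reduction of $V$ is a Seifert matrix of $L$.

\begin{proposition}[{\cite{murasugi}, \cite[Section 2.2]{cfhkt}}]\label{pro:seifert}
Up to an overall sign, $V$ has the following properties.
\begin{enumerate}[(i)]
\item $V_{XX}=\Lambda_X$ for every domain $X$.
\item If $X\ne Y$ are not adjacent, then $V_{XY}=0$. If they are adjacent, then at least one of $V_{XY}$ and $V_{YX}$ vanishes.
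\end{enumerate}
\end{proposition}

Depending on conventions, one may have to reverse all edges of $\Gamma_X$ in (i), which has no effect on our arguments. Positivity is used only to ensure that the diagonal blocks all come with the same sign.

Throughout the paper we use the variables
\begin{equation}\label{eq:variables}
z=x-x^{-1},\qquad g=x+x^{-1},\qquad t=x^{-2}.
\end{equation}
Let $M$ be the block diagonal matrix with blocks $M_X=x\Lambda_X-x^{-1}\Lambda_X^T$. Let $J$ be the real skew-symmetric matrix with blocks $J_{XX}=0$ and $J_{XY}=V_{XY}-V_{YX}^T$ for $X\ne Y$.

\begin{proposition}\label{pro:system}
The entry $J_{uv}$ vanishes unless $u$ and $v$ are contact regions of adjacent domains. Up to sign, $\nabla_L(z)$ is the determinant of the reduction of $M+J$. In particular, if $\nabla_L(z)=0$, then $(M+J)h=0$ for some function $h$ on the regions that is non-constant on at least one domain.
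\end{proposition}

\begin{proof}
Let $u$ and $v$ lie in adjacent domains $X$ and $Y$. Up to sign, $J_{uv}$ is the intersection number of $\gamma_u$ and $\gamma_v$. The two cycles can only meet in the Seifert disk of the circle between $X$ and $Y$. There, $\gamma_u$ consists of chords cutting off the arcs that $\partial u$ shares with the circle. If $u$ is not a contact region, then no rung of $Y$ ends on these arcs, so the chords can be made disjoint from $\gamma_v$. The same applies with $u$ and $v$ exchanged.

Direct each edge of the tree of domains as $X\to Y$ in such a way that $V_{YX}=0$, and choose integers $n_X$ with $n_Y=n_X+1$ whenever $X\to Y$. Conjugation by the diagonal matrix that equals $x^{n_X}$ on the regions of $X$ takes $xV-x^{-1}V^T$ to $M+J$. This gives the second claim.

For the last claim, extend a non-zero kernel vector of the reduction by zero on the deleted regions. The deleted equations hold as well, because the rows of each domain sum to zero.
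\end{proof}

\begin{example}\label{ex:family}
For $k\ge3$ and $N\ge1$, let $D_{k,N}$ be the positive diagram with the following Seifert circles and rungs. Start with three concentric circles. Join the inner one to the middle one by $k$ rungs. Between the middle and the outer circle place $kN$ small circles, each joined by one rung to the middle circle and by one rung to the outer circle. Along the middle circle, arrange the rungs so that one from the inside is followed by $N$ from the outside, $k$ times over.

There are two domains. The inner digraph is a directed $k$-cycle. The outer one is a cycle of length $kN$ in which each edge has been replaced by two opposite edges. Each domain has $k$ contact regions.
\end{example}

\section{The angle of an Eulerian digraph}\label{sec:angle}

In this section, $\Gamma$ is an Eulerian digraph with Laplacian $\Lambda=S+A$, and $B$ is a set of its vertices. The definitions apply to a domain $X$ by taking $\Gamma=\Gamma_X$ and letting $B$ be the set of its contact regions.

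\begin{Def}\label{def:angle}
The \emph{angle} of $(\Gamma,B)$ is the supremum of $|\Arg f^*\Lambda f|$ over all non-constant functions $f$ such that $\Lambda f$ vanishes outside $B$. It is $0$ if there are no such functions.
\end{Def}

By \eqref{eq:dirichlet} and compactness, the angle is less than $\pi/2$. We will bound it with the help of the following combinatorial quantity.

\begin{Def}\label{def:width}
Suppose that the edges of $\Gamma$ are partitioned into Eulerian subgraphs, called \emph{cells}. A vertex is \emph{exposed} if it lies in $B$ or belongs to more than one cell. The \emph{width} of $(\Gamma,B)$ is the least $k\ge2$ for which there is a partition with at most $k$ exposed vertices in each cell.
\end{Def}

The two bounds mentioned in the introduction come from taking all of $\Gamma_X$ as a single cell, and from taking as cells the walks of the circles that have $X$ on their left.

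\begin{proposition}\label{pro:width}
If $(\Gamma,B)$ has width at most $k$, then its angle is at most $\frac\pi2-\frac\pi k$.
\end{proposition}

\begin{proof}
Let $K\subset\C$ be the closed convex cone given by $|\Arg w|\le\frac\pi2-\frac\pi k$. Call a real square matrix \emph{balanced} if its off-diagonal entries are non-positive and its row and column sums vanish.

We first show that $f^*Qf\in K$ for every balanced matrix $Q$ of size at most $k$ and every $f$. The off-diagonal entries of $-Q$ form a circulation, so $Q$ is a non-negative combination of Laplacians of directed cycles of lengths $j\le k$. Such a Laplacian is normal, and its non-zero eigenvalues $1-e^{2\pi ip/j}$, $0<p<j$, have arguments $\pi p/j-\pi/2$. They lie in $K$, and hence so does $f^*Qf$.

Now let $Q$ be balanced of any size, and suppose that $(Qf)(w)=0$. If $Q_{ww}>0$, put
\[Q'_{uv}=Q_{uv}-Q_{uw}Q_{wv}/Q_{ww}\qquad(u,v\ne w).\]
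If $Q_{ww}=0$, then row and column $w$ vanish, and we let $Q'$ be the rest of $Q$. In both cases $Q'$ is balanced. If $f'$ is the restriction of $f$, then $Q'f'$ is the restriction of $Qf$, and so $f'^*Q'f'=f^*Qf$.

Finally, let $\Lambda f$ vanish outside $B$, and write $\Lambda$ as the sum of the Laplacians $\Lambda_c$ of the cells. If $w$ is an unexposed vertex of the cell $c$, then $(\Lambda_cf)(w)=(\Lambda f)(w)=0$. We eliminate these vertices from $\Lambda_c$ one at a time and are left with a balanced matrix of size at most $k$. Thus $f^*\Lambda_cf\in K$ for every $c$, and therefore $f^*\Lambda f\in K$.
\end{proof}

The next proposition carries this information from $\Lambda$ to the whole pencil $\Lambda-t\Lambda^T$. Given $t$ with $|t|<1$, put $\rho=2|t|/(1+|t|^2)$, and define a map $\theta$ from $[0,\pi/2)$ to itself by
\begin{equation}\label{eq:theta}
\sin\theta(\varphi)=\frac{\sin\varphi+\rho}{1+\rho\sin\varphi},\qquad\text{so that}\qquad
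\cos\theta(\varphi)=\frac{\sqrt{1-\rho^2}\,\cos\varphi}{1+\rho\sin\varphi}.
\end{equation}
Differentiation gives $\theta'(\varphi)=\sqrt{1-\rho^2}/(1+\rho\sin\varphi)$. Hence $\theta$ is increasing and concave.

\begin{proposition}\label{pro:pick}
Suppose that $(\Gamma,B)$ has angle at most $\varphi<\pi/2$. Let $|t|<1$, and let $f$ be a non-constant function such that $(\Lambda-t\Lambda^T)f$ vanishes outside $B$. Then
\[\frac{f^*(\Lambda-t\Lambda^T)f}{1+t}\]
is non-zero, and its argument is at most $\theta(\varphi)$ in absolute value.
\end{proposition}

\begin{proof}
For $|s|<1$, let
\[R(s)=\frac{\Lambda-s\Lambda^T}{1+s}=\frac{1-s}{1+s}\,S+A.\]
As $(1-s)/(1+s)$ has positive real part, \eqref{eq:dirichlet} gives
\begin{equation}\label{eq:passive}
\re\bigl(h^*R(s)h\bigr)>0\quad\text{for every non-constant }h.
\end{equation}
It follows that $B\neq\varnothing$, and that the principal submatrix of $R(s)$ on the complement of $B$ is invertible. So $b=f|_B$ has a unique extension $f_s$ such that $R(s)f_s$ vanishes outside $B$. This extension depends holomorphically on $s$, and $f_t=f$. Constants lie in the kernel of $R(t)$, so uniqueness shows that $b$ is not constant. Hence no $f_s$ is constant.

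Consider the function
\[\psi(s)=b^*\bigl(R(s)f_s\bigr)\big|_B=f_s^*R(s)f_s.\]
By the first expression it is holomorphic on the unit disk. By the second and \eqref{eq:passive}, it takes values in the right half-plane. Since $R(0)=\Lambda$, we have $|\Arg\psi(0)|\le\varphi$.

By the Schwarz--Pick lemma, the hyperbolic distance from $\psi(0)$ to $\psi(t)$ is at most $2\artanh|t|=\artanh\rho$. The distance from a point $w$ of the right half-plane to the positive real axis is $\artanh|\sin\Arg w|$. Therefore
\[\artanh|\sin\Arg\psi(t)|\le\artanh\sin\varphi+\artanh\rho=\artanh\sin\theta(\varphi).\qedhere\]
\end{proof}

\section{The zero-free sector}\label{sec:main}

We will deduce Theorem \ref{thm:main} from the following statement about angles.

\begin{theorem}\label{thm:angle}
Let $L$ have a connected positive diagram whose odd domains have angle at most $\varphi_1$ and whose even domains have angle at most $\varphi_2$, where $0\le\varphi_1,\varphi_2<\pi/2$. Suppose that $\varphi=(\varphi_1+\varphi_2)/2\ge\pi/6$. Then $\nabla_L(z)\ne0$ for all $z\ne0$ with $|\Arg z|\le\pi/2-\varphi$.
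\end{theorem}

\begin{proof}
Suppose that $\nabla_L(z)=0$ for such a $z$. As $\re z>0$, we may choose $x$ in \eqref{eq:variables} as $x=re^{i\beta}$ with $r>1$ and $|\beta|<\pi/2$. Then $|t|=r^{-2}<1$ and
\begin{equation}\label{eq:polar}
\begin{aligned}
z&=(r-r^{-1})\cos\beta+i(r+r^{-1})\sin\beta,\\
g&=(r+r^{-1})\cos\beta+i(r-r^{-1})\sin\beta.
\end{aligned}
\end{equation}
Let $\theta$ be the map \eqref{eq:theta} for this value of $t$. We will bound $|\Arg g|+\theta(\varphi)$ from both sides.

\emph{The lower bound:} Take $h$ as in Proposition \ref{pro:system}, and let $h_X$ be its restriction to the domain $X$. The rows of $J$ vanish outside the contact regions, so $M_Xh_X$ does too. Moreover,
\[M_X/g=(\Lambda_X-t\Lambda_X^T)/(1+t).\]
Let $E_1$ and $E_2$ be the sums of $h_X^*M_Xh_X$ over the odd and the even domains, respectively. A domain on which $h$ is constant contributes $0$, and Proposition \ref{pro:pick} applies to all others. Since a sector of opening less than $\pi$ is convex, for each $j$ either
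\begin{equation}\label{eq:energy}
E_j\ne0\quad\text{and}\quad|\Arg(E_j/g)|\le\theta(\varphi_j),
\end{equation}
or $h$ is constant on each domain of that parity and $E_j=0$. By the choice of $h$, \eqref{eq:energy} holds for at least one $j$.

Next, put $\kappa=\sum\overline{h(u)}J_{uv}h(v)$, summed over $u$ in odd and $v$ in even domains. The matrix $J$ is real and skew-symmetric, and it only connects domains of opposite parity. Multiplying the odd and the even part of the equation $(M+J)h=0$ by the corresponding parts of $h^*$, we find
\[E_1=-\kappa\quad\text{and}\quad E_2=\overline\kappa.\]
Thus \eqref{eq:energy} holds for both $j$, and $g^2(E_1/g)(E_2/g)=-|\kappa|^2$ is a negative real number. Comparing arguments and using the concavity of $\theta$, we get
\[\pi\le2|\Arg g|+\theta(\varphi_1)+\theta(\varphi_2)\le2|\Arg g|+2\theta(\varphi).\]

\emph{The upper bound:} Put $T=(r-r^{-1})/(r+r^{-1})\in(0,1)$ and $s=\sin\varphi\ge\frac12$. By \eqref{eq:polar},
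\[\tan|\Arg g|=T^2\tan|\Arg z|\le\frac{T^2\cos\varphi}{s}.\]
On the other hand, $\rho=(1-T^2)/(1+T^2)$ and $\sqrt{1-\rho^2}=2T/(1+T^2)$, so \eqref{eq:theta} gives
\[\cot\theta(\varphi)=\frac{2T\cos\varphi}{(1+s)-(1-s)T^2}.\]
Because $s\ge\frac12$, the polynomial $(1+s)T-(1-s)T^3$ is strictly increasing on $[0,1]$. Its value at $1$ is $2s$, so it is less than $2s$ at our $T$. This says that $\tan|\Arg g|<\cot\theta(\varphi)$. In other words, $|\Arg g|+\theta(\varphi)<\pi/2$, which contradicts the lower bound.
\end{proof}

To pass from zeros to coefficients, we need the strict form of a classical criterion, cf.\ \cite[Proposition 7]{stanley}. We include the argument for completeness.

\begin{proposition}\label{pro:concave}
Let $L$ have a connected positive diagram. If $\nabla_L$ has no zero $z\ne0$ with $|\Arg z|\le\pi/3$, then the Conjecture holds for $L$.
\end{proposition}

\begin{proof}
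Every zero $u$ of $\sum c_iu^i$ satisfies $|\Arg u|>2\pi/3$. So this polynomial is $c_m$ times a product of factors $u+p$ with $p>0$, and factors $u^2+pu+q$ with $p>0$ and $p^2>q>0$. Each factor has positive, strictly log-concave coefficients.

It remains to see that this property passes from two sequences $(a_i)$ and $(b_i)$, extended by zeros, to their convolution $(d_i)$. The Cauchy--Binet formula gives
\[d_i^2-d_{i-1}d_{i+1}=\sum_{p<q}(a_pa_{q-1}-a_{p-1}a_q)(b_{i-p}b_{i-q+1}-b_{i-p+1}b_{i-q}).\]
By log-concavity, all factors on the right are non-negative. If $d_i\ne0$, then $a_pb_{i-p}\ne0$ for some $p$, and the term with this $p$ and $q=p+1$ is positive.
\end{proof}

Theorem \ref{thm:main} now follows. By Proposition \ref{pro:width} we may take $\varphi_1=\frac\pi2-\frac\pi k$ and $\varphi_2=\frac\pi2-\frac\pi l$ in Theorem \ref{thm:angle}, and the condition $\varphi\ge\pi/6$ becomes $\frac1k+\frac1l\le\frac23$. For $(k,l)=(3,3)$ and $(6,2)$ the sector is $|\Arg z|\le\pi/3$, so Proposition \ref{pro:concave} applies.

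\begin{proof}[Proof of Corollary \ref{cor:classes}]
We check that every domain has width at most $3$. In case (\ref{it:hexagon}) there are two domains. Along the circle between them, the endpoints of the rungs form at most three runs from each side. A run from one side lies on the boundary of a single region on the other side, so each domain has at most three contact regions.

In case (\ref{it:braid}) the rungs of a domain are the occurrences of one generator. A region between two crossings of the same syllable is not a contact region, and at most three regions remain. In case (\ref{it:three}) we use the walks of Seifert circles as cells.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twist}]
Before the twisting, each $\Gamma_X$ is an edge-disjoint union of directed cycles of length at most $k$. As in the proof of Proposition \ref{pro:width}, this gives $|f^*Af|\le\cot(\pi/k)\,f^*Sf$ for every $f$.

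Twisting a crossing into $n$ crossings keeps the vertex set of $\Gamma_X$. It replaces an edge by $(n+1)/2$ copies of that edge and $(n-1)/2$ copies of its reverse. Hence $A$ does not change, while the corresponding term of \eqref{eq:dirichlet} is multiplied by $n$. After all the twisting we have $|f^*Af|\le f^*Sf/\sqrt3$, so every domain has angle at most $\pi/6$. We conclude by Theorem \ref{thm:angle} and Proposition \ref{pro:concave}.
\end{proof}

For $3$-braids, the contraction that the Schwarz--Pick lemma provided above can be seen directly, one syllable at a time.

\begin{proof}[Proof of Theorem \ref{thm:braid}]
Let $\nabla_L(z)=0$, where we may assume $\re z>0$, and choose $x=re^{i\beta}$ as in \eqref{eq:polar}. After a diagonal change of basis, the reduced Burau representation is
\[\sigma_1\mapsto\begin{pmatrix}-t&x^{-1}\\0&1\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}1&0\\x^{-1}&-t\end{pmatrix}.\]
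If $W$ is the matrix of our braid, then $\det(I-W)=(1+t+t^2)\Delta_L(t)$ up to a unit \cite{burau}. So $W$ fixes a non-zero vector.

Each generator keeps one coordinate $q$ and changes the other coordinate $p$. Since $g=x(1+t)$, it multiplies $gp-q$ by $-t$. Conjugate the braid so that its syllables alternate cyclically, and apply them to the fixed vector in turn. Recording the new coordinate after each syllable, we get a non-zero periodic sequence $(y_j)$ with
\[gy_{j+1}-y_j=(-t)^{a_j}(gy_{j-1}-y_j),\qquad a_j\ge1.\]
Summing over a period gives $\sum|gy_{j+1}-y_j|^2\le|t|^2\sum|gy_{j-1}-y_j|^2$. By Parseval's identity, there is a root of unity $\eta$ with $|g\eta-1|\le|t|\,|g\overline\eta-1|$. Squaring this, we obtain
\[(1-|t|^2)(|g|^2+1)\le2\re\bigl((g-|t|^2\overline g)\eta\bigr)\le2\bigl|g-|t|^2\overline g\bigr|.\]
Now $|g-|t|^2\overline g|^2=(1-|t|^2)^2|g|^2+4|t|^2(\im g)^2$. Squaring again and using \eqref{eq:polar}, we arrive at
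\[\bigl||g|^2-1\bigr|\le\frac{4|t|\,|\im g|}{1-|t|^2}=\frac{4|\sin\beta|}{r+r^{-1}}<2.\]
Therefore $|z^2+4|=|g|^2<3$. The distance from $-4$ to the sector $|\Arg u|\le2\pi/3$ is $2\sqrt3>3$, so Proposition \ref{pro:concave} applies.
\end{proof}

\section{A family of examples}\label{sec:ex}

We return to the diagrams $D_{k,N}$ of Example \ref{ex:family} and compute their Conway polynomials from Proposition \ref{pro:system}. Label the inner regions cyclically by $u_0,\ldots,u_{k-1}$. Let $v_j$ be the outer contact region that touches the rung between $u_{j-1}$ and $u_j$. In the middle Seifert disk, the chord of $\gamma_{v_j}$ crosses those of $\gamma_{u_j}$ and $\gamma_{u_{j-1}}$, with opposite signs, and no others. Thus
\[J_{u_jv_j}=\varepsilon\quad\text{and}\quad J_{u_{j-1}v_j}=-\varepsilon,\]
where $\varepsilon=\pm1$ does not depend on $j$.

The outer block of $M$ is $z$ times the ordinary Laplacian of a cycle of length $kN$. Its non-contact regions form $k$ paths with $N-1$ vertices each. Eliminating them contributes the factor $(Nz^{N-1})^k$ to the determinant, and leaves $z/N$ times the Laplacian of a $k$-cycle on $v_0,\ldots,v_{k-1}$.

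All four blocks are now circulant. On the Fourier mode of a $k$-th root of unity $\omega$, the matrix acts as
\[\begin{pmatrix}m_\omega&\varepsilon(1-\omega)\\-\varepsilon(1-\overline\omega)&z|1-\omega|^2/N\end{pmatrix},
\qquad m_\omega=x(1-\omega)-x^{-1}(1-\overline\omega).\]
(Reversing the inner cycle would only exchange $m_\omega$ with $m_{\overline\omega}$.) The determinant of the reduction is $k^{-2}$ times the product of these $2\times2$ determinants over $\omega\ne1$. Since $\prod_{\omega\ne1}|1-\omega|^2=k^2$, we obtain
\begin{equation}\label{eq:family}
\nabla_{D_{k,N}}(z)=Nz^{k(N-1)}\prod_{\omega^k=1,\ \omega\ne1}(N+zm_\omega).
\end{equation}

\begin{example}
For $k=3$ we have $m_\omega=\frac32z\mp\frac{\sqrt3}2ig$. As $g^2=z^2+4$, formula \eqref{eq:family} becomes
\[\nabla_{D_{3,N}}(z)=Nz^{3(N-1)}\bigl(3z^4+3(N+1)z^2+N^2\bigr).\]
When $N=1$, the diagram has nine crossings and this is $3z^4+6z^2+1$, the Conway polynomial of the knot $9_{49}$. For $N\ge7$, the quadratic in $z^2$ has negative discriminant, so these links are beyond the reach of real-rootedness. They fall under Corollary \ref{cor:classes}(\ref{it:hexagon}), and indeed $9(N+1)^2>3N^2$.
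\end{example}

For larger $k$, the same family marks the limit of our method.

\begin{proposition}\label{pro:sharp}
The two domains of $D_{k,N}$ have widths at most $k$ and $2$. As $N\to\infty$, the polynomials $\nabla_{D_{k,N}}$ have zeros $z_N\ne0$ with
\[|\Arg z_N|\to\frac\pi2\left(\frac1k+\frac12\right).\]
Hence the sector in Theorem \ref{thm:main} is optimal for $l=2$ and every $k\ge6$.
\end{proposition}

\begin{proof}
The inner digraph has $k$ vertices, and the outer one is a union of directed $2$-cycles. This gives the widths.

Let $\omega=e^{2\pi i/k}$. The corresponding factor of \eqref{eq:family} vanishes when
\[(1-t)\bigl((1-\omega)-t(1-\overline\omega)\bigr)+Nt=0.\]
This quadratic equation has a root $t_N$ with $Nt_N\to-(1-\omega)$. Define $z_N$ by $z_N^2=t_N^{-1}-2+t_N$ and $\re z_N\ge0$. Then $z_N^2/N\to-1/(1-\omega)$, and the argument of this limit is $-(\frac\pi2+\frac\pi k)$.
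\end{proof}

For $k\ge7$ the limiting angle is less than $\pi/3$. So there are positive links, already among Murasugi sums of two special alternating ones, to which Proposition \ref{pro:concave} does not apply.

\end{document}
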